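\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title{Maximal Weight in Dimensional Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weights of the Laurent coefficients of Feynman integrals in $4-2\eps$ dimensions. The conjecture that the coefficient of $\eps^k$ at $L$ loops has weight at most $2L+k$ is disproved by a scalar graph for every $L\geq2$. We determine the optimal bound for integrals with quadratic propagators in terms of $L$ and the rank of the external momenta. For four-dimensional external momenta it is $2L+\lfloor L^2/4\rfloor+k$, and it holds for all real kinematics.
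\end{abstract}
\maketitle

\section{Introduction}
\subsection{The maximal weight conjecture}
An $L$-loop Feynman integral in $4-2\eps$ dimensions has a Laurent expansion $I=\sum_k I_k\eps^k$. In many examples the $I_k$ are multiple polylogarithms, and their complexity is measured by the transcendental weight: $\pi$ and $\log$ have weight one, while $\zeta(w)$ and $\mathrm{Li}_w$ have weight $w$. It is widely expected that, for four-dimensional external momenta,
\begin{equation}\label{eq:conj}
\text{the weight of $I_k$ is at most $2L+k$}
\end{equation}
(see e.g. \cite{Duhr,HT}). We call this the maximal weight conjecture. It underlies the notion of the part of maximal weight of an amplitude.

Let us recall what is known. Belkale--Brosnan \cite{BB} and Bogner--Weinzierl \cite{BW} showed that the $I_k$ are periods at rational Euclidean kinematics. Brown \cite{Brown} bounded the weights of convergent integrals by the number of edges. A bound by the number of loops was obtained by Hannesdottir--McLeod--Schwartz--Vergu \cite{HMSV}. It is $\lfloor DL/2\rfloor$ for polylogarithmic integrals with generic masses in an integer dimension $D$, and dimensional regularization is left open there. For all orders in $\eps$ at one loop, see Mork \cite{Mork}.

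\subsection{Feynman integrals and the mixed Hodge structure}
Since the $I_k$ need not be polylogarithms, we use Hodge theory to define the weight. We say that a number or a function has weight at most $w$ if it is a period of a geometric variation of mixed Hodge structure whose Hodge numbers $h^{p,q}$ vanish outside $0\leq p,q\leq w$ (Definition \ref{def:weight}).

Suppose that the Gram matrix of the external vectors has rank at most $E\leq4$. Put
\begin{equation}\label{eq:w}
w(L,E)=\sum_{m=E+1}^{E+L}h(m)~,\qquad
h(m)=\begin{cases}\lceil m/2\rceil&(m\leq4),\\ \lfloor m/2\rfloor&(m\geq5).\end{cases}
\end{equation}
In particular $w(L,4)=2L+\lfloor L^2/4\rfloor$. Our results are the following.
\begin{enumerate}
\item[(i)] The coefficient $I_k$ has weight at most $w(L,E)+k$ (Theorem \ref{thm:upper}). Numerators, linear propagators, divergences and arbitrary real Minkowski kinematics, including thresholds, are allowed.
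\item[(ii)] In this class of integrals the bound is attained for every $L$ and $E$ (Theorem \ref{thm:sharp}).
\item[(iii)] For every $L\geq2$ there is a convergent planar scalar graph for which $I_1$ has weight at least $3L$. For every $L\geq3$ there is a scalar graph for which \eqref{eq:conj} fails for both $I_{-1}$ and $I_0$ (Theorem \ref{thm:wheel}).
\end{enumerate}
The lower bounds do not depend on any transcendence conjecture. They remain true if all complex constants are given weight zero.

The first values of $w(L,E)$ are
$$
\begin{array}{r|rrrrrrrr}
 &L=1&2&3&4&5&6&7&8\\\hline
E=0&1&2&4&6&8&11&14&18\\
1&1&3&5&7&10&13&17&21\\
2&2&4&6&9&12&16&20&25\\
3&2&4&7&10&14&18&23&28\\
4&2&5&8&12&16&21&26&32
\end{array}~~.
$$
Thus \eqref{eq:conj} holds for all integrals with given $(L,E)$ exactly when $L\leq7,5,3,2,1$ for $E=0,1,2,3,4$ respectively. This range contains the two-loop four-point, the three-loop three-point and the five-loop two-point integrals.

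\begin{remark}
The integrals in (ii) have general quadratic propagators and are not attached to graphs. For graphs with $E=4$, statements (i) and (iii) give the optimal bounds $5+k$ at two loops and $8+k$ at three loops. For $L\geq4$ they place the optimal constant for graphs between $3L-1$ and $w(L,4)$, and we do not determine it.
\end{remark}

\subsection{The role of the two integral representations}
Baikov's representation \cite{Baikov} writes $I$ formally as $\pi^{-t}\eps^r$ times an $n$-fold integral, where $n-t-r=w(L,E)$. This alone does not prove (i), because one has to divide by $\pi^t$ and because the representation need not converge. We use it only to bound the Hodge types of the differential form from above. The cycle is taken from Feynman's parametric representation. It is a functional on a relative cohomology group, which bounds the Hodge types from below. The two are compared on the complement of the universal quadric.

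\begin{remark}
The universal quadric was used for convergent integrals by Bloch--Esnault--Kreimer \cite{BEK}. The description of dimensional regularization by the logarithmic sheaf is due to Marcolli \cite{Marcolli}; see \cite{BD} for expansions of twisted periods and \cite{Higgs} for a recent use of a Hodge theoretic weight. The examples in (iii) are built from the six-dimensional pentagon, which enters one-loop integrals at order $\eps$ \cite{BDK} and has weight three (cf. \cite{HT}). The point is that a product of $L$ pentagons costs only one power of $\eps$. Two-loop integrals of order $\eps$ are studied in \cite{BY}.
\end{remark}

\subsection{Plan of the paper}
In \S\ref{sec:prelim} we define the weight and collect facts on limits and regularization. Feynman integrals are defined in \S\ref{sec:feynman}. We prove (i) in \S\ref{sec:upper} and (ii) in \S\ref{sec:sharp}. The graphs in (iii) are treated in \S\ref{sec:examples}, which is independent of \S\ref{sec:sharp}.

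\subsection{Notations}
We abbreviate mixed Hodge structure to MHS. A variation means an admissible graded-polarizable variation of rational MHS \cite{Kashiwara}. For a vector $\alpha$ we put $|\alpha|=\sum\alpha_i$ and $x^{\alpha}=\prod x_i^{\alpha_i}$. Euler's constant is $\gamma_{\mathrm E}$.

\section{Preliminaries on periods and weights}\label{sec:prelim}
\subsection{Periods of weight at most $w$}
We use Saito's six operations on mixed Hodge modules whose de Rham realizations are defined over $\Qb$ \cite{Saito1,Saito2}. An object is \emph{geometric} if it is obtained from constant sheaves by these operations, Tate twists, sums and subquotients. Pure geometric objects have polarizations defined over $\Qb$.

A MHS has \emph{type in} $[a,b]$ if $h^{p,q}=0$ unless $a\leq p,q\leq b$. By Deligne \cite{Deligne}, the cohomology of a variety of dimension $m$, also relative to a closed subvariety, has type in $[0,m]$.

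\begin{definition}\label{def:weight}
Let $S$ be an irreducible variety over $\Qb$, possibly a point. Consider germs of functions $\langle\gamma,\omega\rangle$, where $V$ is a variation on a smooth dense Zariski open subset of $S$, $\gamma$ is a local flat section of $V^\vee$, and $\omega$ is an algebraic section of $V_{\mathrm{dR}}$.
\begin{enumerate}
\item $\cP_w$ is the $\Qb$-span of those for which $V$ is geometric of type in $[0,w]$, $\gamma$ is rational and $\omega$ is defined over $\Qb$. Its elements have \emph{weight at most} $w$.
\item $\cC_w$ consists of those for which $\Gr_F^pV=0$ outside $0\leq p\leq w$. Here $V$ need not be geometric, and the open subset, $\gamma$ and $\omega$ may be defined over $\C$.
\end{enumerate}
\end{definition}

We have $\cP_w\subset\cC_w$. Both filtrations are multiplicative and vanish for $w<0$. We prove upper bounds with $\cP_w$ and lower bounds with $\cC_w$.

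\begin{example}
Algebraic functions over $\Qb$ lie in $\cP_0$, and $\pi,\log2\in\cP_1$. Multiple polylogarithms of weight $w$ with algebraic arguments, in particular $\zeta(w)$, lie in $\cP_w$.
\end{example}

\begin{lemma}\label{lem:C}
1. The space $\cC_w$ is stable under differentiation, analytic continuation and multiplication by algebraic functions. For a dominant morphism $f$, one has $\varphi\in\cC_w$ if and only if $f^*\varphi\in\cC_w$.
\\
2. Let $\varphi\in\cC_w$ on $S\times\mathbb{A}^1$, and let $\varphi=\sum\varphi_{a,m}z^a\log^mz$ be its expansion at $z=0$ near a general point of $S$. Then $\varphi_{a,m}\in\cC_{w-m}$.
\end{lemma}
\begin{proof}
1. A derivative of $\langle\gamma,\omega\rangle$ is $\langle\gamma,\nabla\omega\rangle$. To descend along $f$, restrict the variation to a general subvariety which is generically finite over the target and take the direct image. The rest is clear.

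2. After taking a root of $z$, the monodromy is unipotent, with logarithm $\mathsf N$. The nearby cycles $\psi V$ form a variation on an open subset of $S$, with the same ranks of $\Gr_F^p$ as $V$. The map $\mathsf N:\psi V\to\psi V(-1)$ is a morphism \cite{Kashiwara,Saito1}. Formally along $z=0$, the connection $V_{\mathrm{dR}}$ is $(\psi V)_{\mathrm{dR}}((z))$ with a constant residue. Hence
$$
\varphi=\sum_a z^a\Big\langle\gamma,\exp\Big(\pm\frac{\mathsf N\log z}{2\pi i}\Big)\omega_a\Big\rangle
$$
with algebraic sections $\omega_a$. So $\varphi_{a,m}$ is a period of the image of $\mathsf N^m$. This image is a quotient of $\psi V$ and a subobject of $\psi V(-m)$, so its $\Gr_F^p$ vanishes outside $m\leq p\leq w$. Twist it by $\Q(m)$.
\end{proof}

\subsection{The logarithmic sheaf}\label{sec:log}
Let $\Lambda=\Q[[e]]$ and let $u$ be an invertible function on a smooth variety $X$. The logarithmic sheaf $\cL(u^\eps)$ is the inverse limit of the symmetric powers of the Kummer variation of $u$. It is a local system of free $\Lambda$-modules of rank one with $e^m\cL/e^{m+1}\cL=\Q(m)$. Its de Rham realization is $(\mathcal{O}[[\eps]],\,d+\eps\,du/u)$, and the comparison identifies $e$ with $2\pi i\eps$. For another invertible function $v$, we write $\cL(v^{1/2}u^\eps)$ for its twist by the rank one system of $\sqrt v$.

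The cohomology groups $H$ of such a sheaf are finitely generated over $\Lambda$, and the truncations $H/e^mH$ are geometric. In $H[1/e]$, multiplication by $e$ shifts Hodge types by $(-1,-1)$. When we speak of the type of such a module, we mean the types of its finite dimensional subquotients. By d\'evissage, $H^*(X,\cL)$ has type in $(-\infty,\dim X]$.

We recall the regularization of twisted cycles (cf. \cite{Atiyah,AK,BD}). Let $u_1,\dots,u_l$ be regular functions on an affine variety $\bar X$. Suppose that $X=\{u_1\cdots u_l\neq0\}$ is smooth of dimension $m$, and let $j:X\to\bar X$ be the inclusion. On a log resolution of $(\bar X,\bar X\setminus X)$, each boundary component gives a nonzero vector $v=(\operatorname{ord}u_i)\in\Z_{\geq0}^l$. Let $\sigma$ be a locally finite semialgebraic $m$-cycle in $X$ which is relatively compact in $\bar X$ and carries branches of the $\log u_i$. Let $\omega$ be a regular $m$-form on $X$.

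\begin{lemma}\label{lem:reg}
1. The integral $\int_\sigma u^s\omega$ converges for $\operatorname{Re}s_i\gg0$. It extends meromorphically to $s\in\C^l$, with poles only where some $v\cdot s$ is an integer.
\\
2. Let $s=s_0+c\eps$, where $s_0\in\frac12\Z^l$, $c\in\Z^l$ and all $v\cdot c\neq0$. Put $\cL=\cL(u^s)$. Then
$$
H^m(\bar X,j_!\cL)[1/e]\cong H^m(X,\cL)[1/e]~.
$$
The functional $H^m(\bar X,j_!\cL)\to\Lambda$ given by $\sigma$ thus extends to the right hand side. Its value on $\omega$ is the Laurent expansion of the integral.
\end{lemma}
\begin{proof}
Take the local system of $u^s$ over the ring $\Q[\exp(\pm2\pi is_1),\dots,\exp(\pm2\pi is_l)]$ and invert all $1-\exp(2\pi i\,v\cdot s)$. Then $j_!=Rj_*$ on the resolution, and hence on $\bar X$. So $\sigma$ is homologous, modulo the boundary, to a compact twisted cycle in $X$. Its period is meromorphic with the stated poles, and by Stokes' theorem it equals the integral for $\operatorname{Re}s_i\gg0$. For 2, specialize the coefficient ring to $\Q((e))$.
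\end{proof}

\section{Feynman integrals and the number $w(L,E)$}\label{sec:feynman}
\subsection{Integration in $4-2\eps$ dimensions}
Split the loop momenta $K_1,\dots,K_L$ into their components along $E$ external directions and the transverse components. The former are the rows $\ell_a$ of an $L\times E$ matrix $\ell$. The latter enter only through their Gram matrix $\mu$, so that $K_a\cdot K_b=(\ell\ell^T+\mu)_{ab}$. Let
$$
Y=\mathrm{Mat}_{L\times E}\times\mathrm{Sym}_L~,\qquad y=(\ell,\mu)~,\qquad q(y)=\tr(\ell\ell^T+\mu)~.
$$
We grade polynomials on $Y$ by $\deg\ell=1$, $\deg\mu=2$. With $\beta=(3-E-L)/2$, put
\begin{equation}\label{eq:baikov}
\begin{split}
\langle f\rangle_\eps&=\frac1{G(\eps)}\int_{\ell\text{ real},\ \mu>0}f(y)\,(\det\mu)^{\beta-\eps}\,dy~,\\
G(\eps)&=\prod_{m=E+1}^{E+L}\pi^{\frac{m-1}2}\,\Gamma\Big(\frac{5-m}2-\eps\Big)~.
\end{split}
\end{equation}
If $d=4-2\eps$ is an integer $\geq E+L$, this is $\pi^{-dL/2}$ times the Lebesgue integral over $K\in\R^{dL}$. For $A>0$ we have
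\begin{equation}\label{eq:gauss}
\big\langle\exp\big(-\tr A(\ell\ell^T+\mu)\big)\big\rangle_\eps=(\det A)^{\eps-2}~.
\end{equation}
For a homogeneous polynomial $P$ of degree $2j$, scaling gives
\begin{equation}\label{eq:radial}
\big\langle P\,(1+q)^{-\lambda}\big\rangle_\eps=\frac{\Gamma(\lambda-j-L(2-\eps))}{\Gamma(\lambda)}\,\big\langle P\exp(-q)\big\rangle_\eps~.
\end{equation}
The last factor is a polynomial in $\eps$. For odd degree the integral vanishes.

With $m$ running from $E+1$ to $E+L$, set
$$
n=\sum m=\dim Y~,\qquad t=\sum\lfloor m/2\rfloor~,\qquad r=\#\{m\text{ odd},\ m\geq5\}~.
$$
By inspection of each factor,
\begin{equation}\label{eq:G}
G(\eps)\in\Q^\times\pi^t\eps^{-r}\big(1+O(\eps)\big)~,\qquad w(L,E)=n-t-r~.
\end{equation}

\subsection{Definition of Feynman integrals}\label{sec:def}
Consider $N$ propagators
$$
D_i(y)=\tr A_i(\ell\ell^T+\mu)+2\tr B_i^T\ell+C_i\qquad(1\leq i\leq N)~.
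$$
Here $A_i$ is real symmetric and $C_i$ is real. Each of the $E$ columns of $B_i$ is either real for all $i$, or purely imaginary for all $i$ (a timelike direction). Put $A=\sum x_iA_i$, and define $B$ and $C$ likewise. We assume that $A>0$ on the open simplex $\sigma=\{x_i>0,\ \sum x_i=1\}$. The propagators of every Feynman graph with real kinematics of rank at most $E$ have this form. Let
$$
Q=\sum x_iD_i~,\qquad U=\det A~,\qquad F=U\,(C-\tr B^TA^{-1}B)~.
$$
Then $U$ and $F$ are real forms in $x$ of degrees $L$ and $L+1$. We exclude the scaleless case $F\equiv0$. If $g^TAg=(F/U)\,\mathrm{Id}$, the substitution
\begin{equation}\label{eq:subst}
\ell=-A^{-1}B+g\ell'~,\qquad\mu=g\mu'g^T
\end{equation}
gives $Q=(F/U)(1+q(y'))$. It multiplies the measure in \eqref{eq:baikov} by $(\det g^2)^{2-\eps}$, where $\det g^2=F^L/U^{L+1}$. For $x\in\sigma$ with $F\neq0$ we take $g=(F/U-i0)^{1/2}A^{-1/2}$. We then define $\langle PQ^{-\lambda}\rangle_\eps$ by integrating over real $y'$, using \eqref{eq:radial}.

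\begin{definition}\label{def:I}
Let $\nu\in\Z_{>0}^N$, $P\in\Q[y]$ and $\alpha=\nu+\delta$. The Feynman integral is
$$
I(\eps,\delta)=\exp(L\gamma_{\mathrm E}\eps)\,\frac{\Gamma(|\alpha|)}{\prod\Gamma(\alpha_i)}\int_\sigma\big\langle P\,Q^{-|\alpha|}\big\rangle_\eps\prod x_i^{\alpha_i-1}\,dx~.
$$
\end{definition}

For positive propagators and in the case of convergence, this equals $\exp(L\gamma_{\mathrm E}\eps)\langle P\prod D_i^{-\alpha_i}\rangle_\eps$.

\begin{example}
For $P=1$ and $\lambda=|\alpha|-L(2-\eps)$ we recover the usual formula
$$
I=\exp(L\gamma_{\mathrm E}\eps)\,\frac{\Gamma(\lambda)}{\prod\Gamma(\alpha_i)}\int_\sigma U^{\lambda-2+\eps}(F-i0)^{-\lambda}\prod x_i^{\alpha_i-1}\,dx~.
$$
\end{example}

In general $I$ is a finite sum of such terms, with polynomial numerators and integer shifts of the exponents. We continue them by Lemma \ref{lem:reg}, applied to
\begin{equation}\label{eq:X}
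\bar X=\Big\{\sum x_i=1\Big\}\ \supset\ X=\{x_1\cdots x_N\,UF\neq0\}~.
\end{equation}
The linear part of $v\cdot s$ is
\begin{equation}\label{eq:linear}
\sum_i\delta_i\big(v(x_i)+v(U)-v(F)\big)+\eps\big((L+1)v(U)-Lv(F)\big)~.
\end{equation}
Some $v(x_i)$ is zero because $\sum x_i=1$. If \eqref{eq:linear} vanished identically, we would get $v(U)=v(F)=0$ and then $v=0$, which is impossible. So $I(\eps,\delta)$ is meromorphic, and near the origin its poles lie on rational hyperplanes.

Dimensional regularization is the restriction to $\delta=0$, when it exists. More generally, for any line $\delta=c\eps$ ($c\in\Q^N$) not contained in the polar divisor, we write
$$
I(\eps,c\eps)=\sum_kI_k\,\eps^k~.
$$

The coefficients of the $D_i$ form a point of a real affine space. Let $S$ be its Zariski closure over $\Qb$. Thus $S$ is a point for algebraic kinematics. Near a generic real point of $S$, all the semialgebraic sets above vary in trivial families, by Hardt's theorem. Hence the cycles give flat sections, and the $I_k$ are holomorphic germs on $S$.

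\begin{remark}\label{rem:scale}
Let $P$ be homogeneous and $\delta=0$. The rescaling $(B_i,C_i)\mapsto(zB_i,z^2C_i)$ multiplies $I$ by $z^{a-2L\eps}$ with $a\in\Z$. So for $k\geq k_0$, the coefficient of $z^a\log^{k-k_0}z$ in the rescaled $I_k$ is a nonzero multiple of $I_{k_0}$. By Lemma \ref{lem:C}, if $I_{k_0}\notin\cC_w$, then $I_k\notin\cC_{w+k-k_0}$ in the family containing the parameter $z$.
\end{remark}

\section{Mixed Hodge structure of the Laurent coefficients}\label{sec:upper}
\begin{theorem}\label{thm:upper}
For every integral in Definition \ref{def:I} and every $k\in\Z$,
$$
I_k\in\cP_{w(L,E)+k}~.
$$
\end{theorem}

In this section all varieties are families over a sufficiently small open subset of $S$, and dimension and cohomology are taken fiberwise. One open subset serves for all truncations of a logarithmic sheaf, since their graded pieces are Tate twists of one sheaf. Until the last step, $c\in\Z^N$ is chosen so that all $c_i\neq0$, $|c|\neq0,-L$, and no form \eqref{eq:linear} vanishes on the line $\delta=c\eps$.

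\subsection{Cohomology of the fiber}
Let
$$
\Phi=\{y\in Y\mid(1+q)\det\mu\neq0\}~,\qquad\cL_\Phi=\cL\big((\det\mu)^{\beta-\eps}(1+q)^{-|c|\eps}\big)~.
$$
The domain of integration in \eqref{eq:baikov} is bounded in the coordinates $(\ell,\mu,1)/(1+q)$. So Lemma \ref{lem:reg} applies with $u_1=(1+q)^{-1}$ and $u_2=(1+q)^{-L}\det\mu$, once we exclude finitely many more values of $|c|$. It gives a functional
$$
\kappa:H^n(\Phi,\cL_\Phi)[1/e]\longrightarrow\Q((e))~.
$$

\begin{lemma}\label{lem:fiber}
The map $\kappa$ is bijective. For $M=\kappa^{-1}(\Lambda)$, the Hodge structure $M/eM$ has type $(t,t)$.
\end{lemma}
\begin{proof}
We first show that the de Rham cohomology has dimension at most one over $\Qb((\eps))$. This is the usual argument for prehomogeneous spaces. For homogeneous $f\in\Q[y,\det\mu^{-1}]$ and $\lambda\in\Z-|c|\eps$, let $[f]_\lambda$ be the class of $f(\det\mu)^{\beta-\eps}(1+q)^\lambda dy$. These classes span, and Lie derivatives of top forms are exact. The Euler vector field gives
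$$
\big(\deg f+2L(2-\eps)+2\lambda\big)[f]_\lambda=2\lambda\,[f]_{\lambda-1}~.
$$
Both coefficients are nonzero, so the span $[f]$ of $[f]_\lambda$ does not depend on $\lambda$.

Next let $\xi$ be $\partial/\partial\ell_{aj}$, or the vector field $\mu\mapsto\theta\mu+\mu\theta^T$ for an elementary matrix $\theta$. Then $\xi q$ is $2\ell_{aj}$ or $2\mu_{ab}$, and $\xi$ multiplies $\det\mu$ and $dy$ by constants. The Lie derivative along $\xi$ shows that
$$
[(\xi q)\,f\,(\det\mu)^{-j}]\subset[(\xi f)(\det\mu)^{-j}]+[f\,(\det\mu)^{-j}]~.
$$
By induction on the degree, $[f(\det\mu)^{-j}]\subset[(\det\mu)^{-j}]$ for every homogeneous polynomial $f$. Thus the cohomology is an increasing union of spaces of dimension at most one.

By \eqref{eq:radial},
$$
\big\langle\kappa,[1]_{-|c|\eps}\big\rangle=G(\eps)\,\frac{\Gamma\big((|c|+L)\eps-2L\big)}{\Gamma(|c|\eps)}~.
$$
This is nonzero, so $\kappa$ is bijective. In particular $M$ is a power of $e$ times the image of $H^n(\Phi,\cL_\Phi)$, and $M/eM$ is geometric of rank one. Let $(t',t')$ be its type. A polarization identifies its square with $\Q(-2t')$, so its nonzero periods lie in $\Qb^\times\pi^{t'}$.

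Now $\kappa$ generates the dual of $M$, and $[1]_{-|c|\eps}$ is a power of $\eps$ times a generator of $M_{\mathrm{dR}}$. So the leading coefficient of the last display is such a period. By \eqref{eq:G} it lies in $\Q^\times\pi^t$. Since $\pi$ is transcendental, $t'=t$.
\end{proof}

\subsection{The differential form}
Let $T=\Gm^N/\Gm$, with the invariant form $\Omega$ which equals $dx/\prod x_i$ on $\sum x_i=1$. Put
\begin{align*}
Z&=\{(x,y)\in T\times Y\mid Q\det\mu\neq0\}~,\\
\cL&=\cL\big((\det\mu)^{\beta-\eps}\,x^{c\eps}\,Q^{-|c|\eps}\big)~,\\
\eta&=P\,x^\nu Q^{-|\nu|}\,\Omega\wedge dy~.
\end{align*}

\begin{proposition}\label{prop:form}
There is a finitely generated submodule $H_1\subset H^{n+N-1}(Z,\cL)[1/e]$, with geometric truncations and of type in $(-\infty,n]$, whose de Rham realization contains the class of $\eta$.
\end{proposition}
\begin{proof}
Let $Z_1\subset Z$ be the open subset on which all $D_i\neq0$. Consider a fiber of $Z\to Y$ over a point with $D_i=0$. If it is not empty, it is a product with the factor $\Gm$ given by $x_i$. The monodromy along this factor is $\exp(\pm c_ie)\neq1$. Hence $H_c^*(Z\setminus Z_1,\cL^\vee)[1/e]=0$. By Poincar\'e duality, restriction gives
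$$
H^*(Z,\cL)[1/e]\cong H^*(Z_1,\cL)[1/e]~.
$$
Let $H_1$ be $e^{N-1}$ times the image of $H^{n+N-1}(Z_1,\cL)$. Since $\dim Z_1=n+N-1$, its type is in $(-\infty,n]$.

The functions $\xi_i=x_iD_i/Q$ identify $Z_1$ with the product of $\{\xi\in\Gm^N\mid\sum\xi_i=1\}$ and an open subset of $Y$. The twisted form $\eta$ becomes
$$
\omega_\alpha\wedge P\prod D_i^{-\alpha_i}(\det\mu)^{\beta-\eps}dy~,\qquad\omega_\alpha=\prod\xi_i^{\alpha_i-1}d\xi~,\quad\alpha=\nu+c\eps~.
$$
Integration by parts gives $[\xi_i\omega_\alpha]=(\alpha_i/|\alpha|)[\omega_\alpha]$. Therefore, in terms of rising factorials,
$$
[\omega_{\nu+c\eps}]=\frac{\prod_i(c_i\eps)_{\nu_i}}{(|c|\eps)_{|\nu|}}\,[\omega_{c\eps}]~.
$$
The coefficient is divisible by $\eps^{N-1}$, because all $\nu_i\geq1$.
\end{proof}

\subsection{The cycle}
\begin{proposition}\label{prop:cycle}
There are a free $\Lambda$-module $H_0$ of finite rank with geometric truncations, a morphism
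$$
\rho:H^{n+N-1}(Z,\cL)[1/e]\longrightarrow H_0[1/e]
$$
and a $\Lambda$-linear functional $\gamma:H_0\to\Lambda$ with the following properties.
\\
1. $H_0/eH_0$ has type in $[t,\infty)$.
\\
2. For $\alpha=\nu+c\eps$, we have $\langle\gamma,\rho(\eta)\rangle=G(\eps)\int_\sigma\langle PQ^{-|\alpha|}\rangle_\eps\prod x_i^{\alpha_i-1}dx$.
\end{proposition}
\begin{proof}
Regard $X$ in \eqref{eq:X} as an open subset of $T$, and let $f:Z_2\to X$ be the restriction of $Z\to T$. A matrix $g$ as in \eqref{eq:subst} exists \'etale locally on $X$. It identifies $Z_2$ with $X\times\Phi$ and $\cL$ with $\cL_X\boxtimes\cL_\Phi$, where
$$
\cL_X=\cL(u_X^\eps)~,\qquad u_X=x^c\,U^{|c|+L+1}F^{-|c|-L}~.
$$
By Lemma \ref{lem:fiber}, $(R^nf_*\cL)[1/e]$ is \'etale locally $\cL_X\otimes M[1/e]$. The period of its global de Rham section $dy$ is a nonzero constant times $(F^L/U^{L+1})^2u_X^\eps$. So its monodromy is that of $\cL_X$, and the identification holds globally.

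Since $\Phi$ is affine, $R^if_*\cL=0$ for $i>n$. Restriction to $Z_2$ and the Leray spectral sequence therefore give a morphism $\rho$ to $H^{N-1}(X,\cL_X)\otimes M[1/e]$. Let $H_0$ be the image in this space of the relative cohomology
$$
H^{N-1}(\bar X,j_!\cL_X)\otimes_\Lambda M~.
$$
By Lemma \ref{lem:reg}, $H_0[1/e]$ is the whole space. The quotient $H_0/eH_0$ is a subquotient of $H^{N-1}(\bar X,\bar X\setminus X)\otimes M/eM$. This proves 1.

Let $\gamma=\sigma\otimes\kappa$, where the components of $\sigma\cap X$ carry the branches fixed in \S\ref{sec:def}. Then 2 follows from Lemma \ref{lem:reg}, applied first to $\Phi$ and then to $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Let $\gamma_m:H_0[1/e]\to\Q$ be the coefficient of $e^m$ in $\gamma$. It vanishes on $e^{m+1}H_0$. So $\langle\gamma_m,\rho(\eta)\rangle$ is a period of the geometric variation
$$
V_m=\rho(H_1)\big/\big(\rho(H_1)\cap e^{m+1}H_0\big)~.
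$$
By Propositions \ref{prop:form} and \ref{prop:cycle}, $V_m$ has type in $[t-m,n]$. The coefficient of $\eps^m$ in $(2\pi i)^{-t}\langle\gamma,\rho(\eta)\rangle$ is $(2\pi i)^{m-t}\langle\gamma_m,\rho(\eta)\rangle$. This is a period of $V_m(t-m)$, so it lies in $\cP_{n-t+m}$.

The expansions of $\log\Gamma$ at $1$ and $1/2$, together with \eqref{eq:G}, give
$$
\exp(L\gamma_{\mathrm E}\eps)\,\frac{\Gamma(|\alpha|)}{G(\eps)\prod\Gamma(\alpha_i)}=\pi^{-t}\eps^r\sum_{j\geq0}a_j\eps^j~,\qquad a_j\in\cP_j~.
$$
Indeed, $\gamma_{\mathrm E}$ cancels and $a_j$ is a polynomial of weight at most $j$ in $\log2$ and zeta values. Multiplying the two series, we obtain $I_k\in\cP_{n-t-r+k}$. This is the theorem for all $c\in\Z^N$ outside finitely many hyperplanes.

For the remaining lines, write $I(\eps,\delta)=\sum_mf_m(\eps,\delta)/R(\eps,\delta)$. Here $f_m$ is homogeneous of degree $m$, and $R$ is the product of rational linear forms defining the polar divisor. We have shown that
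$$
f_m(1,c)\in\cP_{w(L,E)+m-\deg R}
$$
for a Zariski dense set of $c\in\Z^N$. The right hand side is a $\Q$-vector space, so by interpolation this holds for all $c\in\Q^N$. The theorem follows whenever $R(1,c)\neq0$.
\qed

\section{Optimality of the bound}\label{sec:sharp}
From now on $\delta=0$.

\begin{theorem}\label{thm:sharp}
For every $L\geq1$ and $0\leq E\leq4$, there is a family of integrals with positive propagators such that $I_k\notin\cC_{w(L,E)+k-1}$ for all $k\geq r$.
\end{theorem}

We compare the cycle of integration with the maximal cut. Their Hodge types differ by $n-t$, and the monodromy relates one to the other.

\subsection{The family}
Let $d=4+2r$, which is the least even integer $\geq\max(4,E+L)$, and let $b=dL$. Take the numerator $P=(\det\mu)^r$ and the propagator $D_0=1+q$ with exponent $b$. Take $n$ further propagators $D_1,\dots,D_n$ with exponent one and with generic real coefficients close to those of $D_0$. Then $S$ is the affine space of all coefficients of $D_1,\dots,D_n$. We have
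$$
I=\exp(L\gamma_{\mathrm E}\eps)\,\frac{G(\eps-r)}{G(\eps)}\,\Big\langle\frac1{D_0^bD_1\cdots D_n}\Big\rangle_{\eps-r}~.
$$
The number $G(-r)$ is finite and nonzero. Hence $I_r$ is a nonzero multiple of
$$
\varphi=\int_{\R^b}\frac{dK}{D_0^bD_1\cdots D_n}~.
$$
By \eqref{eq:G} and Remark \ref{rem:scale}, it suffices to show that $\varphi\notin\cC_{n-t-1}$.

Let $\Sigma\subset\C^{b+1}$ be the affine quadric $\tilde K\cdot\tilde K+z_0^2=1$. Put $K=\tilde K/z_0$ and $\tilde D_i=z_0^2D_i$, so that $\tilde D_0=1$ on $\Sigma$. On a dense open subset $S'\subset S$, consider the variation
$$
V=H^b\big(\Sigma^\circ,\ \Sigma^\circ\cap\{z_0=0\}\big)~,\qquad\Sigma^\circ=\Sigma\setminus\{\tilde D_1\cdots\tilde D_n=0\}~.
$$
Then $\varphi=\langle\gamma,\omega\rangle$, where $\gamma$ is the real hemisphere $z_0\geq0$ and
$$
\omega=\frac{z_0^{\,b+2n-1}}{\tilde D_1\cdots\tilde D_n}\,\mathrm{vol}_\Sigma~.
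$$
Let $s_0\in S$ be the point $D_1=\dots=D_n=D_0$. We take limit MHS's at $s_0$ along a general line, and the type of a vector refers to Deligne's bigrading of the limit.

\subsection{The cycle of integration and the maximal cut}
\begin{lemma}\label{lem:gamma}
The vector $\gamma\in V^\vee_{\lim}$ has type $(-b/2,-b/2)$.
\end{lemma}
\begin{proof}
The pairs $(\Sigma^\circ,\{z_0=0\})$ form a smooth family near $s_0$, whose fiber at $s_0$ is $(\Sigma,\{z_0=0\})$. The base change map for nearby cycles gives a morphism of MHS's $V_{\lim}\to H^b(\Sigma,\{z_0=0\})$. The functional $\gamma$ factors through it, because the hemisphere is a compact relative cycle in every fiber near $s_0$.

The top cohomology of a smooth affine quadric $\sum z_i^2=1$ of dimension $j$ has type $(\lceil j/2\rceil,\lceil j/2\rceil)$. We use this for $j=b$ and $j=b-1$. As $b$ is even, $H^b(\Sigma,\{z_0=0\})$ is pure of type $(b/2,b/2)$.
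\end{proof}

\begin{lemma}\label{lem:cut}
There is a linear combination $\gamma_{\max}$ of monodromy transforms of $\gamma$ such that $\langle\gamma_{\max},\omega\rangle\neq0$ and $\gamma_{\max}$ has type $(-b/2-n+t,\,-b/2-n+t)$.
\end{lemma}
\begin{proof}
At a general point of $S$, the $D_i$ are affine coordinates in the variables $(\ell,\ell\ell^T+\mu)$. So $D_1=\dots=D_n=0$ has a unique solution $(\ell,\mu)$, and $\det\mu\neq0$. Its solution set in $\C^b$ is the Stiefel variety
$$
O=\{\ell_\perp\in\mathrm{Mat}_{L\times(d-E)}\mid\ell_\perp\ell_\perp^T=\mu\}~.
$$
This is an iterated bundle of affine quadrics of dimensions $d-m$, $E<m\leq E+L$, with special orthogonal structure groups. Since $\sum_m\lceil(d-m)/2\rceil=b/2-t$, the group $H^{b-n}(O)$ is pure of type $(b/2-t,b/2-t)$.

The preimage $\tilde O$ of $O$ in $\Sigma\setminus\{z_0=0\}$ consists of two copies of $O$, because $D_0$ is constant on $O$. After shrinking $S'$, the iterated residue is a morphism of variations
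$$
V\longrightarrow H^{b-n}(\tilde O)(-n)~.
$$
Every flat functional which factors through it has the required type.

Choose a general real point $s_1\in S'$ at which all $A_i>0$ and the solution has $\mu>0$. This is possible because the solution can be prescribed by the choice of the $C_i$. The real quadrics $\{D_i=0\}\subset\R^b$ are compact and meet transversally. Let $\gamma_{\max}$ be the iterated Leray tube over $O(\R)$, oriented by the form $dK/dD_1\cdots dD_n$. It factors through the residue, and
$$
\langle\gamma_{\max},\omega\rangle=(2\pi i)^n\int_{O(\R)}\frac{dK}{D_0^b\,dD_1\cdots dD_n}\neq0~.
$$

For $\tau\in\{\pm1\}^n$, let $\gamma_\tau$ be the continuation of $\gamma$ from large positive $C_i$ to $s_1$ through the region $\tau_i\operatorname{Im}C_i>0$. No $\tilde D_i$ vanishes on the hemisphere before the end point. We have the classical identity (cf. \cite{Pham})
$$
\sum_\tau\tau_1\cdots\tau_n\,\gamma_\tau=\pm\gamma_{\max}~.
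$$
To see it, use transversality to choose small real vector fields $\xi_i$, supported near $\{D_i=0\}$, with $\xi_iD_i>0$ on $\{D_i=0\}$ and $\xi_iD_j=0$ near $\{D_j=0\}$ for $j\neq i$. Then $\gamma_\tau$ is represented by $K\mapsto K+\sqrt{-1}\sum\tau_i\xi_i(K)$. The alternating sum cancels wherever one $\xi_i$ vanishes. What remains is a bundle of $n$-tori over $O(\R)$ which goes once around each quadric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Suppose that $\varphi=\langle\gamma',\omega'\rangle$ for a variation $V'$ with $\Gr_F^pV'=0$ outside $0\leq p\leq n-t-1$. Shrink $S'$ so that $V'$ is defined on it, and choose the line through $s_0$ accordingly. Let
$$
\mathcal A\subset\mathrm{End}(V^\vee)\oplus\mathrm{End}(V'^\vee)
$$
be the span of the monodromy group. By analytic continuation,
\begin{equation}\label{eq:compare}
\langle a\gamma,\omega\rangle=\langle a\gamma',\omega'\rangle\qquad(a\in\mathcal A_\C)~.
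\end{equation}
D'Addezio and Esnault \cite[Corollary 1.2]{DE} proved that the Zariski closure of the fundamental group is a normal subgroup of the Tannaka group of the category of variations on $S'$. Hence $\mathcal A$ is a subvariation, and its limit is stable under Deligne's bigrading.

By Lemma \ref{lem:cut} there is $a\in\mathcal A$ with $a\gamma=\gamma_{\max}$. Let $a'\in\mathcal A_\C$ be its component of type $(t-n,t-n)$. Lemmas \ref{lem:gamma} and \ref{lem:cut} give $a'\gamma=\gamma_{\max}$. On the other hand, $a'$ acts by zero on $V'^\vee$, since any two Hodge indices of $V'$ differ by less than $n-t$. So \eqref{eq:compare} gives $\langle\gamma_{\max},\omega\rangle=0$, which contradicts Lemma \ref{lem:cut}.
\qed

\section{Examples: scalar graphs of large weight}\label{sec:examples}
In this section $E=4$ and $L\geq2$. For $a\in\Z/L$, take vectors $v_{a,1},\dots,v_{a,5}\in\R^4$ and positive masses $m_{a,i}$, $M_a$, all generic. Put
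$$
\Pi_a=\prod_{i=1}^5\big((K_a-v_{a,i})^2+m_{a,i}^2\big)~,\qquad R_a=(K_a-K_{a+1})^2~,
$$
$$
I(W_L)=\exp(L\gamma_{\mathrm E}\eps)\,\Big\langle\prod_a\frac1{\Pi_a}\prod_a\frac1{R_a+M_a^2}\Big\rangle_\eps~.
$$
For $L=2$ we keep only one factor $R_a+M_a^2$. The graph $W_L$ is the wheel with $L$ spokes, with each edge of the rim divided into five and an external leg at each vertex of the rim. The graph $W_2$ is the double hexagon with eleven edges.

Let $W'_{L+1}$ be the graph with $L+1$ loops obtained by attaching, at one vertex of the rim, a massless triangle whose two other vertices carry lightlike legs.

\begin{theorem}\label{thm:wheel}
1. For $L\geq2$ and $k\geq1$, we have $I_k(W_L)\notin\cC_{3L-2+k}$.
\\
2. For $L\geq3$ and $k\geq-1$, we have $I_k(W'_L)\notin\cC_{3L-3+k}$.
\\
In particular, none of these coefficients has weight at most $2L+k$.
\end{theorem}

\subsection{The pentagon}
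For a quadratic form $F$ in five variables with positive coefficients, let $f(F)=\int_\sigma F^{-2}dx$. This is the pentagon integral in six dimensions.

\begin{lemma}\label{lem:pentagon}
Let $F=x_1x_2+x_3x_4+zF'$, where all coefficients of $F'$ are positive. There are $c_1,c_2>0$ such that, for small $z>0$,
$$
c_1|\log z|^3\leq f(F)\leq c_2|\log z|^4~.
$$
\end{lemma}
\begin{proof}
In the chart $x_5=1$,
$$
f(F)=\int_{\R_{>0}^4}\frac{x_1x_2x_3x_4}{(x_1+\dots+x_5)\,F^2}\,\prod_{i=1}^4\frac{dx_i}{x_i}~.
$$
On the set where $z^{1/2}\leq x_i\leq1$ and $1\leq x_1x_2/(x_3x_4)\leq2$, the integrand is bounded below by a positive constant. The logarithmic volume of this set has order $|\log z|^3$. This gives the lower bound.

The integrand is everywhere at most $1/4$. Since $F\geq\mathrm{const}\cdot z(\sum x_i)^2$, it is also at most a constant times $z^{-2}\min x_i/\max x_i$. Integrating the smaller of these two bounds gives $O(|\log z|^4)$.
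\end{proof}

\subsection{The limit of heavy spokes}
Put $P=\prod_{a\in\Z/L}R_a$ and
$$
J=\sum_kJ_k\eps^k=\exp(L\gamma_{\mathrm E}\eps)\,\Big\langle P\prod_a\Pi_a^{-1}\Big\rangle_\eps~.
$$

\begin{lemma}\label{lem:spokes}
If $I_1(W_L)\in\cC_w$, then $J_1\in\cC_w$.
\end{lemma}
\begin{proof}
Let $z_a=M_a^{-2}$. Divide $I(W_L)$ by $\prod z_a$ and apply $\prod(-\partial/\partial z_a)$. This replaces each spoke by
$$
\frac{R_a}{(1+z_aR_a)^2}=R_a\int_0^\infty\tau_a\exp(-\tau_a-\tau_az_aR_a)\,d\tau_a~.
$$
For $L=2$ we apply $\frac12\partial^2/\partial z^2$ instead and obtain $R^2/(1+zR)^3$, which is treated in the same way. We claim that the result is continuous on $z_a\geq0$, uniformly for $|\eps|\leq1/2$. Its value at $z=0$ is $J$, so the lemma then follows from Lemma \ref{lem:C} by letting the $z_a$ tend to zero one at a time.

Introduce Schwinger parameters $x_{a,i}>0$ for the rim and put $X_a=\sum_ix_{a,i}$. The resulting Gaussian integral has a matrix $A\geq\mathrm{diag}(X_a)$. Hence
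$$
|(\det A)^{\eps-2}|\leq\prod X_a^{\operatorname{Re}\eps-2}~,\qquad|(A^{-1})_{ab}|\leq(X_aX_b)^{-1/2}~.
$$
The means of the $K_a$ lie in the convex hull of the $v_{a,i}$, and $P$ has degree four in each $K_a$. By Wick's formula, the Gaussian integral is therefore bounded by a constant times
$$
\exp\Big(-\sum x_{a,i}m_{a,i}^2\Big)\prod_aX_a^{\operatorname{Re}\eps-2}(1+X_a^{-2})~,
$$
independently of $\tau$ and $z$. This is integrable, since the radial measure is $X_a^4\,dX_a$. The claim follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:product}
Let $F_a=(\sum_ix_i)(\sum_im_{a,i}^2x_i)+\sum_{i<j}(v_{a,i}-v_{a,j})^2x_ix_j$. Then
$$
J_1\equiv2(-1)^{L+1}\prod_af(F_a)\pmod{\cP_{2L+1}}~.
$$
\end{lemma}
\begin{proof}
Write $R_a=(\ell_a-\ell_{a+1})^2+\mu_{aa}+\mu_{a+1,a+1}-2\mu_{a,a+1}$ and expand $P$ in the off-diagonal entries of $\mu$. The $\Pi_a$ and the measure are invariant under conjugation of $\mu$ by diagonal sign matrices. So only two terms contribute: the one without off-diagonal entries, and $(-2)^L\mu_{12}\mu_{23}\cdots\mu_{L1}$.

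The first gives a sum of products of $L$ one-loop integrals. Since $w(1,4)=2$, Theorem \ref{thm:upper} shows that its coefficient of $\eps$ lies in $\cP_{2L+1}$.

For the second, note that the $\mu$-integral in \eqref{eq:gauss} contributes $(\det A)^\eps$. Differentiate it in the off-diagonal entries at $A=\mathrm{diag}(X_a)$. This shows that inserting $\mu_{12}\cdots\mu_{L1}$ multiplies the Gaussian integral by $-2\eps\prod(2X_a)^{-1}$. So the second term contributes
$$
2(-1)^{L+1}\eps\,\exp(L\gamma_{\mathrm E}\eps)\prod_a\int_{\R_{>0}^5}X_a^{\eps-3}\exp(-F_a/X_a)\,dx~.
$$
At $\eps=0$ the $a$-th integral equals $f(F_a)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wheel}}
1. Suppose that $I_1(W_L)\in\cC_{3L-1}$. Since $2L+1\leq3L-1$, Lemmas \ref{lem:spokes} and \ref{lem:product} give $\prod f(F_a)\in\cC_{3L-1}$.

The five masses and the ten squared distances between five points of $\R^4$ are algebraically independent. So the kinematic space maps dominantly to the space of $L$-tuples of quadratic forms. By Lemma \ref{lem:C}-1 we may pass to the latter space, continue within the convex cone of forms with positive coefficients, and substitute
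$$
F_a=x_1x_2+x_3x_4+zF_a'
$$
with general $F'_a$. By Lemma \ref{lem:pentagon}, the expansion of $\prod f(F_a)$ at $z=0$ contains a nonzero term $z^0\log^mz$ with $m\geq3L$. By Lemma \ref{lem:C}-2 its coefficient lies in $\cC_{3L-1-m}=0$, which is a contradiction. This proves the case $k=1$, and Remark \ref{rem:scale} gives the rest.

2. The integral $I(W_L)$ is holomorphic for small complex $v_{a,i}$. So 1 also holds for small real Minkowski vectors, to which we can add the lightlike legs. Let $z>0$ be the invariant of the triangle, which is an independent variable. The integral $I(W'_{L+1})$ is $I(W_L)$ multiplied by
$$
\exp(\gamma_{\mathrm E}\eps)\,\frac{\Gamma(1+\eps)\Gamma(-\eps)^2}{\Gamma(1-2\eps)}\,z^{-1-\eps}=\frac{z^{-1-\eps}}{\eps^2}\big(1+O(\eps^2)\big)~.
$$
For $k\geq-1$, the coefficient of $z^{-1}\log^{k+1}z$ in $I_k(W'_{L+1})$ is thus a nonzero multiple of $I_1(W_L)$. By Lemma \ref{lem:C}-2, $I_k(W'_{L+1})\notin\cC_{3L+k}$. This is the assertion for $L+1$ loops.
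\qed

\begin{remark}
The conjecture also fails for amplitudes. Take a scalar theory with one field for each edge and each leg of $W_L$, and one coupling constant for each vertex. In the amplitude with these legs, the coefficient of the product of all coupling constants is, up to normalization, $I(W_L)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AK} K. Aomoto and M. Kita, \emph{Theory of hypergeometric functions}, Springer, 2011.
\bibitem{Atiyah} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. 23 (1970), 145--150.
\bibitem{Baikov} P. A. Baikov, \emph{Explicit solutions of the multi-loop integral recurrence relations and its application}, Nucl. Instrum. Meth. A 389 (1997), 347--349.
\bibitem{BY} P. Bargie{\l}a and T.-Z. Yang, \emph{On the finite basis of two-loop 't Hooft--Veltman Feynman integrals}, arXiv:2503.16299.
\bibitem{BB} P. Belkale and P. Brosnan, \emph{Periods and Igusa zeta functions}, arXiv:math/0302090.
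\bibitem{BDK} Z. Bern, L. Dixon and D. A. Kosower, \emph{Dimensionally regulated pentagon integrals}, Nucl. Phys. B 412 (1994), 751--816.
\bibitem{BEK} S. Bloch, H. Esnault and D. Kreimer, \emph{On motives associated to graph polynomials}, Comm. Math. Phys. 267 (2006), 181--225.
\bibitem{BW} C. Bogner and S. Weinzierl, \emph{Periods and Feynman integrals}, J. Math. Phys. 50 (2009), 042302.
\bibitem{Brown} F. Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois group}, Commun. Number Theory Phys. 11 (2017), 453--556.
\bibitem{BD} F. Brown and C. Dupont, \emph{Lauricella hypergeometric functions, unipotent fundamental groups of the punctured Riemann sphere, and their motivic coactions}, Nagoya Math. J. 249 (2023), 148--220.
\bibitem{DE} M. D'Addezio and H. Esnault, \emph{On the universal extensions in Tannakian categories}, Int. Math. Res. Not. (2022), arXiv:2009.14170.
\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.
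\bibitem{Duhr} C. Duhr, \emph{Mathematical aspects of scattering amplitudes}, arXiv:1411.7538.
\bibitem{HMSV} H. S. Hannesdottir, A. J. McLeod, M. D. Schwartz and C. Vergu, \emph{Implications of the Landau equations for iterated integrals}, arXiv:2109.09744.
\bibitem{HT} J. M. Henn and W. J. Torres Bobadilla, \emph{Maximal transcendental weight contribution of scattering amplitudes}, JHEP 03 (2022), 174.
\bibitem{Kashiwara} M. Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. RIMS 22 (1986), 991--1024.
\bibitem{Marcolli} M. Marcolli, \emph{Motivic renormalization and singularities}, arXiv:0804.4824.
\bibitem{Higgs} \emph{Maximal transcendentality to all loops for Higgs plus three partons at the symbol level}, arXiv:2612.44911.
\bibitem{Mork} P. Mork, \emph{Recursive construction of scalar one-loop integrals in dimensional regularisation}, arXiv:2607.16416.
\bibitem{Pham} F. Pham, \emph{Singularities of integrals}, Springer, 2011.
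\bibitem{Saito1} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.
\bibitem{Saito2} M. Saito, \emph{Arithmetic mixed sheaves}, Invent. Math. 144 (2001), 533--569.
\end{thebibliography}

\end{document}
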